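# Exact Values in Discounted LTL

Claude

*Autonomous unpublished manuscript*

## Abstract

Almagor, Boker and Kupferman showed how to decide whether the value of a discounted LTL formula in a system is at least a given threshold. We show that the value itself is rational and computable, for all computable rational-valued discounting functions. The same holds for the optimal value in reactive synthesis.

For exponential discounting we determine the complexity. Every comparison with a given rational, including equality, is PSPACE-complete for model checking and 2EXPTIME-complete for synthesis. Comparing two exact values is much harder: it is EXPSPACE-complete for model checking and TOWER-complete for synthesis, even with the single discount factor 1/2.

## 1. Setting and results

A *discounting function* is a strictly decreasing $\eta:\mathbb N\to[0,1]$ that tends to 0. Formulas are built from $\mathsf{true}$ and propositions using $\neg,\vee,\mathsf X,\mathsf U,\mathsf U_\eta$. We write $\varphi(\pi)\in[0,1]$ for the value of $\varphi$ on an infinite word $\pi$, and $\pi^i$ for the suffix starting at position $i$.

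Atoms have value 0 or 1, negation is $y\mapsto1-y$, disjunction is maximum, and $(\mathsf X\alpha)(\pi)=\alpha(\pi^1)$. Finally,

$$(\alpha\,\mathsf U_\eta\,\beta)(\pi)=\sup_{i\ge0}\ \min\big(\{\eta(i)\beta(\pi^i)\}\cup\{\eta(j)\alpha(\pi^j):j<i\}\big).\tag{1}$$

The operator $\mathsf U$ is defined by (1) with $\eta\equiv1$. The abbreviations $\wedge,\to,\mathsf F,\mathsf G$ are as usual.

For a finite Kripke structure $K$, and for a partition of the propositions into inputs and outputs, put

$$\operatorname{val}(K,\varphi)=\inf_{\pi\text{ computation of }K}\varphi(\pi),\qquad \operatorname{opt}(\varphi)=\sup_\sigma\ \inf_{\pi\text{ play of }\sigma}\varphi(\pi).$$

Here $\sigma$ ranges over all system strategies. In each step the environment chooses the inputs, and then the system chooses the outputs.

Throughout, $n$ is the size of the syntax tree of $\varphi$, and $d=d(\varphi)$ is its nesting depth of discounted operators. *Exponential discounting* means that every $\eta$ has the form $\lambda^i$, with $\lambda$ rational and written in binary. Different operators may have different factors, and $L\ge2$ is an integer bound on their denominators.

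### Previous results

- Almagor, Boker and Kupferman [1] (journal version [2]) decide whether $\operatorname{val}(K,\varphi)\ge t$, in PSPACE for exponential discounting. For synthesis they give a partial solution: if some transducer has value $>t$ on all its computations, they construct one with value $\ge t$.
- Nakagawa and Hasuo [3] compute paths that are optimal up to a prescribed $\varepsilon>0$, also in the presence of averaging operators.
- Alur et al. [4] obtain exact optimization, over Markov decision processes, for the fragment in which every temporal operator, including $\mathsf X$, is discounted by the same factor.
- Mittelmann, Murano and Perrussel [5] study threshold model checking for an extension with strategy quantifiers.

The complexity theorem in [1] is printed with "$>$", but its algorithm searches for a computation of value $<t$ and therefore decides "$\ge$". The strict problem is different. For example, $\mathsf G\neg p\vee(\mathsf{true}\,\mathsf U_{1/2}\,p)$ is positive on every word but has infimum 0.

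Bisection with the test of [1] gives only approximations. I know of no earlier exact algorithm for $\operatorname{val}$ or $\operatorname{opt}$ in the full logic, and of no lower bounds beyond those inherited from LTL.

### New results

**Theorem A.** Suppose the discounting functions are rational-valued and given by algorithms. Then $\operatorname{val}(K,\varphi)$ and $\operatorname{opt}(\varphi)$ are rational and computable. It is decidable whether some computation attains $\operatorname{val}(K,\varphi)$. It is also decidable whether some finite transducer attains $\operatorname{opt}(\varphi)$, and if so one can be constructed.

**Theorem B.** For exponential discounting:

1. Let $\bowtie$ be any of $<,\le,=,\ge,>$. Given a rational $t$ in binary, deciding $\operatorname{val}(K,\varphi)\bowtie t$ is PSPACE-complete, and deciding $\operatorname{opt}(\varphi)\bowtie t$ is 2EXPTIME-complete.
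2. An exact expression for $\operatorname{val}(K,\varphi)$ (a *code*, defined below) is computable in space polynomial in $n^{d+1}$, $\log L$ and $\log|K|$. This is polynomial space for each fixed $d$.
3. Deciding $\operatorname{val}(K_1,\varphi)<\operatorname{val}(K_0,\varphi)$ is EXPSPACE-complete.
4. Deciding $\operatorname{opt}(\varphi_0)<\operatorname{opt}(\varphi_1)$ is TOWER-complete.

The lower bounds hold with the single discount factor $1/2$.

TOWER is the class of problems solvable in time bounded by a tower of exponentials of elementary height. Completeness is under elementary reductions [6].

### Tools from the literature

- LTL formulas translate to Büchi automata by the tableau construction [7]. LTL model checking is PSPACE-complete [8], and LTL realizability is 2EXPTIME-complete [9].
- Games whose objective is given by an $S$-state Büchi automaton are determined. They can be solved in time $2^{S^{O(1)}}$ times a polynomial in the alphabet size, and the winner has a strategy with $2^{S^{O(1)}}$ memory states [10].
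- The $\omega B$-regular languages include the $\omega$-regular languages and the language "a given proposition recurs with bounded gaps". They are effectively closed under intersection and projection. Their complements are effectively $\omega S$-regular, and it is decidable whether such a complement meets a given $\omega$-regular language [11].
- The sign of an integer given by a straight-line program over $+,-,\times$ is computable in polynomial space [12].

## 2. The possible values

A *code of length $m$* is an expression $f_1(f_2(\cdots f_m(e)\cdots))$, where $e\in\{0,1\}$ and each $f_j$ is

$$y\mapsto\eta_j(i_j)\,y\qquad\text{or}\qquad y\mapsto1-\eta_j(i_j)\,y.$$

Each $\eta_j$ occurs in $\varphi$, and the *delays* $i_j\in\mathbb N$ are written in binary.

**Lemma 1.** Both $\operatorname{val}(K,\varphi)$ and $\operatorname{opt}(\varphi)$ have codes of length at most $d$.

*Proof.* Put $V=\{0,1\}$ for atoms, and

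$$V(\neg\alpha)=1-V(\alpha),\qquad V(\mathsf X\alpha)=V(\alpha),\qquad V(\alpha\vee\beta)=V(\alpha\,\mathsf U\,\beta)=V(\alpha)\cup V(\beta),$$

$$V(\alpha\,\mathsf U_\eta\,\beta)=\{0\}\cup\bigcup_i\eta(i)\big(V(\alpha)\cup V(\beta)\big).$$

By induction these sets are closed. In the last case, a convergent sequence either has infinitely many terms in one member of the union or tends to 0.

A closed subset of $[0,1]$ contains the infima and suprema of its nonempty subsets. So, by induction, $V(\varphi)$ contains every $\varphi(\pi)$, and hence contains $\operatorname{val}$ and $\operatorname{opt}$. Every element of $V(\varphi)$ has a code of length at most $d$, again by induction. ∎

## 3. Being bounded away from a threshold

We translate into Prompt-LTL [13], which is LTL with an additional operator $\mathsf P$. For $N\in\mathbb N\cup\{\infty\}$, the relation $\models_N$ reads $\mathsf P\gamma$ as "$\gamma$ holds within $N$ steps".

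A *cut* is a symbol $t^+$ with $0\le t<1$, or $t^-$ with $0<t\le1$. It stands for a point just above or just below $t$. Cuts are ordered by $t$, with $t^-<t^+$. Put $1-t^\pm=(1-t)^\mp$ and $t^\pm/a=(t/a)^\pm$.

For $c\ne0^+$, the *horizon* $h=h(\eta,c)$ is the least $i$ such that $c/\eta(i)$ is not a cut. Thus $c/\eta(i)$ is a cut exactly when $i<h$.

Define formulas $\langle\psi,c\rangle$, read "$\psi$ is above $c$", as follows. Atoms are unchanged, $\langle\neg\alpha,c\rangle=\neg\langle\alpha,1-c\rangle$, and $\langle\cdot,c\rangle$ commutes with $\vee,\mathsf X,\mathsf U$. For $\theta=\alpha\,\mathsf U_\eta\,\beta$,

$$\langle\theta,c\rangle=\bigvee_{i<h}\Big(\mathsf X^i\langle\beta,c/\eta(i)\rangle\wedge\bigwedge_{j<i}\mathsf X^j\langle\alpha,c/\eta(j)\rangle\Big)\qquad(c\ne0^+),$$

$$\langle\theta,0^+\rangle=\big(\langle\alpha,0^+\rangle\,\mathsf U\,\langle\beta,0^+\rangle\big)\wedge\mathsf P\langle\beta,0^+\rangle.$$

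Truncation at the horizon comes from [1]. The new ingredient is the conjunct with $\mathsf P$. By induction, $\mathsf P$ occurs only positively in $\langle\psi,t^+\rangle$ and only negatively in $\langle\psi,t^-\rangle$.

Fix $t\in[0,1)$ and let $\chi=\langle\varphi,t^+\rangle$. A pair consisting of a syntax-tree node and a cut is *used* if it arises in the recursive definition of $\chi$. Let $H\ge1$ bound the horizons of used pairs. Let $\mu>0$ be the least of the following finitely many numbers:

- $1-s$, for used pairs $(\psi,s^+)$;
- $s$, for used pairs $(\psi,s^-)$;
- $s-\eta(h(\eta,s^-))$, for used pairs $(\alpha\,\mathsf U_\eta\,\beta,s^-)$.

Let $\rho_N$ be the minimum of $\eta(N)$ over the functions in $\varphi$, or 1 if there are none.

**Lemma 2.** The following hold for all used pairs and all words $\pi$.

(a) Let $H\le N<\infty$ and $\delta_\psi=\mu\rho_N^{d(\psi)}$. If $\pi\models_N\langle\psi,s^+\rangle$, then $\psi(\pi)\ge s+\delta_\psi$. If $\pi\not\models_N\langle\psi,s^-\rangle$, then $\psi(\pi)\le s-\delta_\psi$.

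(b) Let $\varepsilon>0$, and suppose $\eta(N)\le\varepsilon$ for all $\eta$ in $\varphi$. If $\psi(\pi)>s+\varepsilon$, then $\pi\models_N\langle\psi,s^+\rangle$. If $\psi(\pi)<s-\varepsilon$, then $\pi\not\models_N\langle\psi,s^-\rangle$.

*Proof.* We use induction on $\psi$. Atoms follow from the definition of $\mu$. Negation exchanges the two assertions in each part. The cases $\vee,\mathsf X,\mathsf U$ follow directly from the induction hypothesis, because the margins do not depend on the position.

Let $\psi=\alpha\,\mathsf U_\eta\,\beta$. Call the $i$-th minimum in (1) *term $i$*, and call its members *entries*.

(a) Put $\delta'=\mu\rho_N^{d(\psi)-1}$, which is at most $\delta_\alpha$ and $\delta_\beta$.

If $\langle\psi,s^+\rangle$ holds, it has a witness $i\le N$. For $s>0$ this is because $i<h\le N$. For $s=0$, take the first position satisfying $\langle\beta,0^+\rangle$. The entry of term $i$ at position $j\le i$ is at least $\eta(j)(s/\eta(j)+\delta')\ge s+\delta_\psi$.

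If $\langle\psi,s^-\rangle$ fails, every term $i<h$ has an entry at most $\eta(j)(s/\eta(j)-\delta')\le s-\delta_\psi$. Every term $i\ge h$ is at most $\eta(h)\le s-\mu$.

(b) Suppose term $i$ exceeds $s+\varepsilon$. Then $\eta(i)>s+\varepsilon$. So $i<N$, and $i<h$ if $s>0$. The subformula in the entry at position $j$ has value greater than $s/\eta(j)+\varepsilon$. By induction, $i$ witnesses $\langle\psi,s^+\rangle$.

Suppose $\psi(\pi)<s-\varepsilon$. Then each term $i<h$ has an entry whose subformula has value less than $s/\eta(j)-\varepsilon$. By induction, every disjunct of $\langle\psi,s^-\rangle$ fails. ∎

Since $\mathsf P$ is positive in $\chi$, increasing $N$ preserves $\pi\models_N\chi$. We obtain:

**Corollary 3.** Let $Z$ be a nonempty set of words. Then $\inf_Z\varphi>t$ if and only if there is a finite $N$ such that $\pi\models_N\chi$ for all $\pi\in Z$. For any such $N\ge H$, we have $\inf_Z\varphi\ge t+\mu\rho_N^d$.

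## 4. Computing the values

We bound $N$ by a variant of the alternating-colour technique of [13]. See also the pumping arguments of [14].

Add a fresh proposition $\tau$, whose occurrences are called *ticks*. Obtain the LTL formula $\chi^\tau$ by replacing each $\mathsf P\gamma$ with

$$\neg\tau\ \mathsf U\ \big(\gamma\vee\mathsf X(\neg\tau\,\mathsf U\,\gamma)\big).$$

At position $i$, this says that $\gamma$ holds at some $j\ge i$ with at most one tick in $[i,j)$.

A ticking of a word is *$N$-dense* if every $N$ consecutive positions contain a tick. It is *$N$-sparse* if distinct ticks are at least $N$ apart. The *$N$-periodic* ticking, with ticks at $N-1,2N-1,\dots$, is both. Positivity of $\mathsf P$ gives two facts.

- **(D)** If an $N$-dense ticking of $\pi$ satisfies $\chi^\tau$, then $\pi\models_{2N}\chi$.
- **(S)** If $\pi\models_N\chi$, then every $N$-sparse ticking of $\pi$ satisfies $\chi^\tau$.

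Call Büchi automata $\mathcal A_1,\mathcal A_0$ *adequate* if $\mathcal A_1$ accepts only models of $\chi^\tau$ and accepts all $H$-sparse models, and $\mathcal A_0$ does the same for $\neg\chi^\tau$. The standard tableau automata are adequate.

**Lemma 4.** Let $\mathcal A_0,\mathcal A_1$ be adequate, with at most $S$ states each. Put $M=H+6|K|S$.

(i) $\inf_K\varphi>t$ if and only if $\mathcal A_0$ accepts the $M$-periodic ticking of no computation of $K$.

(ii) $\sup_K\varphi>t$ if and only if $\mathcal A_1$ accepts the $M$-periodic ticking of some computation of $K$.

(iii) A player (system or environment) has a strategy whose set $Z$ of plays satisfies $\inf_Z\varphi>t$ if and only if that player, given control of $\tau$ as well, can force acceptance by $\mathcal A_1$ together with infinitely many ticks.

When the inequality holds, it holds with margin at least $\mu\rho_N^d$. Here $N=2M$ in (i) and (ii), and $N=H+2^{S^{O(1)}}$ for a suitable strategy in (iii).

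*Proof.* (i) Suppose no such ticking is accepted. Since $M\ge H$, all of them satisfy $\chi^\tau$. Now (D) and Corollary 3 give the inequality and its margin.

Conversely, take an accepting run of $K\times\mathcal A_0$ with $M$-periodic ticks. Every block of $M$ positions contains a tick-free cycle of the product. Given $N$, repeat each of these cycles $N$ times. The result is an accepted $N$-sparse ticking of a computation $\pi_N$. By (S), $\pi_N\not\models_N\chi$. As $N$ is arbitrary, Corollary 3 gives $\inf_K\varphi\le t$.

(ii) If such a ticking is accepted, (D) and Corollary 3 give the inequality and its margin.

Conversely, suppose $\varphi(\pi)>t$ for a computation $\pi$. Then $\pi\models_N\chi$ for some $N\ge H$, so $\mathcal A_1$ accepts its $N$-periodic ticking. Thus a reachable strongly connected component of $K\times\mathcal A_1$ contains an accepting state and a tick transition. Hence there is an accepting lasso of total length at most $3|K|S$ with a tick on its loop. By (D), its computation $\pi'$ satisfies $\pi'\models_M\chi$. By (S), the $M$-periodic ticking of $\pi'$ is accepted.

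(iii) Given the strategy, take $N\ge H$ from Corollary 3 and add $N$-periodic ticks. This wins by (S).

Conversely, take a winning strategy with $m\le2^{S^{O(1)}}$ memory states. Its plays are $m$-dense, since otherwise the opponent could repeat a tick-free cycle forever. Apply (D) and Corollary 3. ∎

**The four tests.** Part (i) decides $\operatorname{val}>t$. Part (ii), applied to $\neg\varphi$ and $1-t$, decides $\operatorname{val}<t$. Part (iii) for the system decides $\operatorname{opt}>t$. The comparisons "$>1$" and "$<0$" are trivially false.

Part (iii) for the environment, applied to $\neg\varphi$ and $1-t$, decides $\operatorname{opt}<t$. An environment strategy as in (iii) clearly gives $\operatorname{opt}<t$, with the same margin. Conversely, let $\operatorname{opt}<t-\varepsilon$ and put

$$\chi'=\langle\neg\varphi,(1-t)^+\rangle.$$

By Lemma 2(b), there is one $N$ such that every system strategy has a play with $\pi\models_N\chi'$. This condition is $\omega$-regular, so by determinacy the environment can force it. Corollary 3 then applies.

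**Proof of Theorem A.** The values are rational by Lemma 1. The four tests decide equality with any given rational. So enumerating the rationals in $[0,1]$ finds each value.

Let $t=\operatorname{val}(K,\varphi)$. If $t=1$, it is attained. Otherwise, by Corollary 3, (D) and (S), the set $\{\pi:\varphi(\pi)>t\}$ is the projection of the set of models of $\chi^\tau$ in which ticks recur with bounded gaps. It is therefore effectively $\omega B$-regular. The value is attained exactly when its complement contains a computation of $K$, which is decidable [11].

Let $t=\operatorname{opt}(\varphi)$. If $t=0$, every transducer is optimal. Otherwise we use the lasso argument of [1]. A finite transducer has a play of value $<t$ if and only if it has a play with $\pi\models_\infty\chi'$. The forward direction follows from Corollary 3 and positivity. For the converse, the play can be chosen ultimately periodic, and then $\models_\infty$ and $\models_N$ agree on it for large $N$.

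Thus the optimal finite transducers are exactly those that realize the LTL formula obtained from $\neg\chi'$ by replacing $\mathsf P$ with $\mathsf F$. LTL synthesis completes the proof. ∎

## 5. Upper bounds for exponential discounting

**Lemma 5.** Suppose $t$ has denominator at most $2^B$, where $B\ge1$ is an integer. Then one may take $H=BL^{2d}$, and $\mu\ge2^{-H}$. There are adequate automata with $S\le(BL)^{O(n^3)}$ states.

*Proof.* Consider a used pair $(\alpha\,\mathsf U_\lambda\,\beta,s^\pm)$, where $s>0$ has denominator at most $2^b$. Since $\lambda\le1-1/L$, we have $\lambda^L<1/2$, so $h\le Lb$. The numbers $s/\lambda^i$ for $i<h$, and $s-\lambda^h$, have denominators at most

$$2^bL^{Lb}\le2^{bL^2}.$$

Negation preserves denominators. Induction down the syntax tree gives the claims about $H$ and $\mu$.

For each used $(\theta,c)$ with $\theta=\alpha\,\mathsf U_\lambda\,\beta$ and $c\ne0^+$, also declare $(\theta,c/\lambda^i)$ used for $i<h$. This adds no pairs at the children of $\theta$. We have

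$$\langle\theta,c\rangle\equiv\langle\beta,c\rangle\vee\big(\langle\alpha,c\rangle\wedge\mathsf X\langle\theta,c/\lambda\rangle\big),\tag{2}$$

where $\langle\theta,c/\lambda\rangle$ means false if $c/\lambda$ is not a cut. A used cut at a given node is described by at most $d$ exponents smaller than $H$. So each node has at most $H^d$ descriptions.

Now take the tableau whose states assign truth values to $\tau$, to the formulas $\langle\psi,c\rangle^\tau$ for used pairs, and to the $O(n)$ further subformulas introduced by the clauses for $0^+$. Its transitions enforce agreement with the input letter, the Boolean rules, the one-step rules for $\mathsf X$ and $\mathsf U$, and (2). Each until contributes the Büchi condition that, infinitely often, it is false or its right argument is true.

As usual, the true assignments form an accepting run, and every accepting run consists of the true assignments. The latter follows by induction on nodes, with downward induction on $c$ for (2). Initial states make $\chi^\tau$ true in $\mathcal A_1$ and false in $\mathcal A_0$.

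Following the idea in [1] of discarding redundant thresholds, keep only the *monotone* states: those in which, at each node, the true cuts are downward closed among the used cuts. Deleting states adds no accepted words. So adequacy follows once we show that on an $H$-sparse word, for used cuts $c<c'$ at a node $\psi$,

$$\langle\psi,c'\rangle^\tau\text{ implies }\langle\psi,c\rangle^\tau\text{ at every position.}$$

Use induction on $\psi$. The map $c\mapsto1-c$ reverses order, which handles negation, and $\vee,\mathsf X,\mathsf U$ are monotone. For a discounted until, let $i<h(\lambda,c')\le H$ be a witness at $c'$.

- If $c\ne0^+$, then $i<h(\lambda,c)$, and by induction $i$ is a witness at $c$.
- If $c=0^+$, then by induction $i$ witnesses the until. It also witnesses the replacement for $\mathsf P$, since fewer than $H$ consecutive positions contain at most one tick.

There are at most $(H^d+1)^n2^{O(n)}$ monotone states and $O(nH^d)$ Büchi conditions. A counter merges these conditions into one, giving the stated bound. ∎

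**Proof of Theorem B(1).** For later use, allow $t$ to be given either in binary or by a code. In both cases we can take $\log B$ polynomial in $\log L$ and the length of the description of $t$.

Store a state by its largest true cut, if any, at each node, together with $O(n)$ bits and the counter. Store a cut by its exponents. Different descriptions of the same cut do no harm, since the bound on $S$ counts descriptions.

By repeated squaring, the numerator and denominator of a cut have straight-line programs of polynomial size. So cuts can be compared in polynomial space [12]. A transition is checked by running through all used pairs.

Add a counter modulo $M$, test emptiness on the fly, and apply Savitch's theorem. This performs tests (i) and (ii) of Lemma 4 in space polynomial in $n$, $\log L$, $\log|K|$ and the length of the description of $t$.

For binary $t$, the bound $S$ is singly exponential, so test (iii) takes doubly exponential time. Hardness is inherited from LTL, using $t\in\{0,1\}$. ∎

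Since $\rho_N\ge L^{-N}$, the margins in Lemma 4 combine with Lemma 5 to give a separation bound.

**Corollary 6.** Let $x$ be $\operatorname{val}(K,\varphi)$ or $\operatorname{opt}(\varphi)$. If $t\in[0,1]$ has denominator at most $2^B$ and $t\ne x$, then $|x-t|\ge2^{-G(B)}$, where

$$G(B)=|K|(BL)^{O(n^3)}\ \text{ for }\operatorname{val},\qquad G(B)=2^{(BL)^{O(n^3)}}\ \text{ for }\operatorname{opt}.$$

**Lemma 7.** The number $\operatorname{val}(K,\varphi)$ has a code of length at most $d$ whose delays have $n^{O(d)}\log(|K|L)$ bits. The number $\operatorname{opt}(\varphi)$ has such a code whose delays are bounded by an $O(d)$-fold exponential of the input size.

*Proof.* Take a code $x=f_1(\cdots f_m(e)\cdots)$ of least length, with factors $\lambda_j$ and delays $i_j$. By Lemma 1, $m\le d$. For $1\le j\le m$, put

$$t_j=f_1(\cdots f_j(0)\cdots).$$

Since $f_j(0)\in\{0,1\}$, the number $t_j$ has a code of length $j-1$. Hence $t_j\ne x$. Its denominator is at most $2^{B_j}$, where $B_j=1+L(i_1+\dots+i_{j-1})$.

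All the maps are 1-Lipschitz self-maps of $[0,1]$, and $f_j$ has slope $\pm\lambda_j^{i_j}$. Therefore

$$2^{-G(B_j)}\le|x-t_j|\le\lambda_j^{i_j}\le2^{-i_j/L}.$$

So $i_j\le LG(B_j)$ and $B_{j+1}\le B_j+L^2G(B_j)$, with $B_1=1$. For $\operatorname{val}$ this gives $B_{j+1}\le(|K|LB_j)^{O(n^3)}$. For $\operatorname{opt}$, each step adds a bounded number of exponentials. Iterating at most $d$ times proves both claims. ∎

**Proof of B(2) and the upper bounds in B(3) and B(4).** Enumerate codes in order of bit size, and test each for equality with the value.

For $\operatorname{val}$, Lemma 7 and the proof of B(1) give the space bound in B(2). The resulting codes have at most exponential size, so two of them can be compared in exponential space [12].

For $\operatorname{opt}$, expand each candidate in binary and apply B(1). By Lemma 7, the total time is bounded by a tower of height $O(d+1)$ over the input size. ∎

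## 6. A calibration gadget

Both lower bounds use one mechanism. A word first exhibits two intervals of length $N$. To have a high value, it must then respect the length $N$ in later measurements. Those measurements certify much longer intervals, and the process repeats. The large lengths never appear in the formula.

From now on the only discount factor is $1/2$. For an ordinary LTL formula $\alpha$, put

$$\mathrm{Skip}_\alpha[\psi]=\neg\alpha\,\mathsf U\,(\alpha\wedge\psi),\qquad \mathrm{Wait}_\alpha[\psi]=\neg\alpha\,\mathsf U_{1/2}\,(\alpha\wedge\psi).$$

If $\alpha$ first holds at distance $g\ge0$, their values are $\psi(\pi^g)$ and $2^{-g}\psi(\pi^g)$. If $\alpha$ never holds, both are 0.

A word is *phased* if exactly one of $q_1,\dots,q_{2k+1}$ holds at each position, in the pattern $q_1^+\cdots q_{2k}^+q_{2k+1}^\omega$. *Phase $i$* is the interval where $q_i$ holds. For $j\le k$, *stage $j$* consists of phases $2j-1$ and $2j$. Stage $k+1$ is the infinite last phase.

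Let $N_1,\dots,N_k\ge2$ be integers, and let $\mathrm{Goal}$ be an LTL formula. Let $\mathrm{Up}_j,\mathrm{Lo}_j$ be formulas with values in $\{0\}\cup\{2^{-i}:i\in\mathbb N\}$. Define $\Phi_{k+1}=\mathrm{Goal}$ and

$$\Phi_j=\mathrm{Up}_j\wedge\mathrm{Wait}_{q_{2j}}\Big[\neg\big(\mathrm{Lo}_j\vee\mathsf X\,\mathrm{Wait}_{q_{2j+1}}[\neg\Phi_{j+1}]\big)\Big].$$

The size of $\Phi_1$ is linear in the total size of its ingredients.

On a phased word, let $z_j$ and $u_j$ be the values of $\Phi_j$ and $\mathrm{Up}_j$ at the start of stage $j$. Let $l_j$ be the value of $\mathrm{Lo}_j$ at the start of phase $2j$. The word *passes test $j$* if $l_j\le2^{-N_j}\le u_j$.

Define strictly increasing maps

$$g_j(y)=2^{-N_j}\big(1-2^{1-N_j}(1-y)\big).$$

Put $v_{k+1}=0$, $w_{k+1}=1/2$, $v_j=g_j(v_{j+1})$ and $w_j=g_j(w_{j+1})$. Then $0\le v_j<w_j\le1/2$.

**Lemma 8.** Suppose both phases of stage $j$ have length $N_j$.

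(a) If $z_j>v_j$, then the word passes test $j$ and $z_{j+1}>v_{j+1}$.

(b) If the word passes test $j$, then $z_j\ge g_j(\min\{z_{j+1},1/2\})$.

*Proof.* Write $N=N_j$. Evaluating $\Phi_j$ gives

$$z_j=\min\{u_j,\ 2^{-N}(1-l_j),\ g_j(z_{j+1})\}.$$

If the test fails, then $u_j\le2^{-N-1}$ or $l_j\ge2^{1-N}$. In either case $z_j\le g_j(0)\le v_j$. Together with $z_j\le g_j(z_{j+1})$, this proves (a).

If the test is passed, the first two members of the minimum are at least $2^{-N}(1-2^{-N})=g_j(1/2)$. This proves (b). ∎

Call a phased word *honest* if, for every $j\le k$, both phases of stage $j$ have length $N_j$ and test $j$ is passed. By (b):

**(H)** An honest word has $z_1\ge v_1$. If $\mathrm{Goal}$ also holds at the start of its last stage, then $z_1\ge w_1>v_1$.

Finally, a *run* of a Boolean combination $r$ of propositions is a maximal interval on which $r$ holds. Put

$$\mathrm{up}(r)=\mathsf G\big((\neg r\wedge\mathsf Xr)\to\mathsf X\,\mathrm{Wait}_{\neg r}[\mathsf{true}]\big),$$

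$$\mathrm{lo}(r)=\mathsf F\big(\neg r\wedge\mathsf Xr\wedge\mathsf X\,\mathrm{Wait}_{\neg r}[\mathsf{true}]\big).$$

At a position before all runs, these are the infimum and supremum of $2^{-g}$ over the run lengths $g$, with $2^{-\infty}=0$. Hence $\mathrm{lo}(r)\le2^{-N}\le\mathrm{up}(r)$ holds exactly when every run has length $N$.

## 7. Comparing systems is EXPSPACE-hard

Fix a language in EXPSPACE. We use the standard simulation of a tape by counters [15]. From an input, one computes in polynomial time a number $k$, in unary, and a deterministic three-counter machine with these properties:

- Started with zero counters, it runs forever and never decrements zero.
- Its counters stay below $2^{2^{k-1}}$.
- It reaches the instruction $\mathit{acc}$ exactly when the input is in the language.

Set $N_1=2$ and $N_{j+1}=(N_j+1)(N_j+2)$, so that $N_k\ge2^{2^{k-1}}$. The repeated squaring is in the spirit of Lipton's lower bound for Petri nets. The encoding of counters by offsets is familiar from timed automata.

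Use propositions $r_{j,s}$ for $1\le j\le k$ and $0\le s\le3$, viewed as tracks of zeros and ones. Put

$$\mathrm{Up}_j=\bigwedge_s\mathrm{up}(r_{j,s}),\qquad \mathrm{Lo}_j=\bigvee_s\mathrm{lo}(r_{j,s}).$$

Let $\Xi$ be an LTL formula stating the following.

1. The word is phased, both phases of stage 1 have length 2, and $r_{j,s}$ is false outside stage $j+1$.
2. For $j<k$, in each phase of stage $j+1$, track $r_{j,0}$ is a concatenation of blocks $01^+$ and track $r_{j,1}$ is a concatenation of blocks $001^+$. The first position of the phase is the only one at which a block starts on both tracks.
3. In the last stage, each track $r_{k,s}$ is an infinite concatenation of blocks $0^e1^+$ with $e\in\{1,2,3\}$. A proposition $m_s$ marks its block starts. The blocks of track 0, called *rounds*, have $e=2$.
4. Each round is labelled throughout by one instruction. It contains exactly one block start of each track $s\in\{1,2,3\}$. That block has $e=2+\Delta$, where $\Delta\in\{-1,0,1\}$ is the change the instruction makes to counter $s$.
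5. The first round carries the initial instruction, and each later round carries the successor instruction. A test of counter $s$ takes its zero branch exactly when $m_s$ holds at the first position of the round.

Each requirement refers only to a bounded window or to the next occurrence of a marker. So $\Xi$ has polynomial size.

Consider a model of $\Xi$. It passes test $j$ exactly when all runs of the $r_{j,s}$ have length $N_j$.

If it passes test $j<k$, the blocks in item 2 have the coprime lengths $N_j+1$ and $N_j+2$. The length of each phase of stage $j+1$ is their least common multiple, which is $N_{j+1}$.

If it passes test $k$, every round has length $N_k+2$. Block $i$ of track $s$ starts in round $i$, at some offset $o_i$. We have $o_0=0$. That block has length $N_k+2+\Delta$, so $o_{i+1}=o_i+\Delta$. Thus the offsets are the counter values, and the labels describe the machine's computation.

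Conversely, the machine's computation gives an honest model of $\Xi$, because its counters stay below $N_k+2$.

Take $\mathrm{Goal}=\mathit{go}\wedge\mathsf F\mathit{acc}$, where $\mathit{go}$ is a fresh proposition, and let $\varphi=\neg(\Xi\wedge\Phi_1)$. The honest model needs at most eleven true propositions at a position: a phase, four tracks, four markers, an instruction, and $\mathit{go}$.

Let $K_1$ be the complete graph, with self-loops, on all sets of at most eleven propositions. Every state is initial and is labelled by itself. Let $K_0$ be the restriction of $K_1$ to the states without $\mathit{go}$. Both have polynomial size.

Suppose a word gives $\Xi\wedge\Phi_1$ a value above $v_1$. Then it satisfies $\Xi$. Lemma 8(a) and the observations above show, by induction on $j$, that it is honest and that $z_{k+1}>0$. So $\mathit{go}$ occurs and the machine accepts.

Together with (H), this shows that $\operatorname{val}(K_0,\varphi)=1-v_1$, and that $\operatorname{val}(K_1,\varphi)<1-v_1$ exactly when the machine accepts. This proves Theorem B(3). ∎

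The reduced denominator of $v_1$ is $2^{\sum_j(2N_j-1)}$. So the doubly exponential delays allowed by Lemma 7 do occur.

## 8. Comparing optimal values is TOWER-hard

We combine the gadget with nested counters in the style of Stockmeyer, checked by challenges from the environment. Set

$$N_1=3,\qquad N_{j+1}=(N_j^2-1)\,2^{N_j-1}\ge2^{N_j}.$$

Fix a language in TOWER. From an input, we compute in elementary time a number $k$ and a deterministic Turing machine, with the input built in, that decides membership using at most $N_k-1$ tape cells. Halting configurations repeat forever.

### Rows of labels

For $j<k$, each phase of stage $j+1$ will list the values of a binary counter, one per row. A label is a pair (bit, carry). The conditions are:

- The first row has all bits 0.
- The first carry of each row is 1. Each later carry is the conjunction of the preceding bit and carry.
- The phase ends exactly with the first row whose bits are all 1.
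- Vertically adjacent labels satisfy the relation $R$: the new bit is the exclusive-or of the old bit and carry.

With rows of width $W$, these conditions force exactly $2^W$ rows.

The last stage will list the machine's configurations. Label a tape cell by the triple of its own and its neighbours' contents, including head and state information and end markers. The computation is the unique labelling that satisfies conditions on the first row, the borders and horizontally adjacent labels, together with a relation $R$ on vertically adjacent labels.

### The format

There is a single input proposition, $\mathit{ask}$. Each stage $j+1$ has its own output propositions, which are false outside that stage. We omit their index $j$.

An LTL formula $\Xi$ over the outputs states the following.

1. The word is phased, and both phases of stage 1 have length 3.
2. Each later phase is a sequence of finite *rows*. A row is a nonempty sequence of *cells* $a^xb^y\#$ with $x,y\ge1$. The first cell of a row has $x=1$, and the last has $y=1$.
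3. The proposition $\mathit{cell}$ marks the first position of each cell, where its label is written. The proposition $\mathit{end}$ marks the last position of each row. The proposition $\mathit{more}$ marks the first position of each row that is not last in its phase.
4. The labels satisfy all the conditions above, except possibly $R$.

The size of $\Xi$ is polynomial in $k$ and the size of the machine.

### The tests

Put

$$\mathrm A[\psi]=\mathrm{Wait}_b[\mathrm{Skip}_\#[\psi]],\qquad \mathrm B[\psi]=\mathrm{Skip}_b[\mathrm{Wait}_\#[\psi]].$$

At the start of a cell $a^xb^y\#$, these multiply the value of $\psi$ at the cell's $\#$ by $2^{-x}$ and $2^{-y}$, respectively. Define

$$\mathrm{Succ}=\mathsf G\Big((\mathit{cell}\wedge\mathrm{Skip}_\#[\neg\mathit{end}])\to\big(\mathrm B[\mathsf{XX}\,\mathrm{Wait}_b[\mathsf{true}]]\wedge\mathrm A[\mathsf X\,\mathrm{Skip}_{\mathsf Xb}[\mathrm{Wait}_\#[\mathsf{true}]]]\big)\Big).$$

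For consecutive cells $(x,y)$ and $(x',y')$ of a row, the two measurements have values $2^{-(y+x'-1)}$ and $2^{-(x+y'+1)}$. If $x+y=x'+y'=N$, both are at least $2^{-N}$ exactly when $x'=x+1$.

A cell is *challenged* if $\mathit{ask}$ holds immediately after its $\#$. Define

$$\begin{aligned}
\mathit{ch}&=\mathit{cell}\wedge\mathrm{Skip}_\#[\mathsf X\,\mathit{ask}],\\
\mathit{last}&=\mathit{ch}\wedge\mathsf X(\neg\mathit{ch}\ \mathsf U\ \mathit{end}),\\
\mathit{due}&=\mathit{more}\wedge\mathrm{Skip}_{\mathit{end}}[\mathsf X(\neg\mathit{end}\ \mathsf U\ \mathit{ch})],\\
\mathrm J[\psi]&=\mathrm{Skip}_{\mathit{end}}[\mathsf X\,\mathrm{Skip}_{\mathit{last}}[\psi]],\\
\mathit{fit}&=\textstyle\bigvee_{(s,s')\in R}(s\wedge\mathrm J[s']).
\end{aligned}$$

Thus $\mathit{due}$ holds at the start of a row exactly when the next row lies in the same phase and contains a challenged cell. From anywhere in such a row, $\mathrm J$ jumps, without discounting, to the last challenged cell of the next row. Put

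$$\mathrm{Vert}=\mathsf G\Big(\mathit{due}\to\Big(\neg\mathit{end}\ \mathsf U\ \big(\mathit{cell}\wedge\mathit{fit}\wedge\mathrm A[\mathrm J[\mathrm B[\mathsf{true}]]]\wedge\mathrm B[\mathrm J[\mathrm A[\mathsf{true}]]]\big)\Big)\Big).$$

Let $(x',y')$ be that last challenged cell. The value of the until is the maximum of

$$\min\{2^{-(x+y')},\,2^{-(y+x')}\}$$

over the cells $(x,y)$ of the current row that satisfy $\mathit{fit}$, or 0 if there are none. If $x+y=x'+y'=N$, this minimum is at least $2^{-N}$ exactly when $x=x'$.

Using the propositions of stage $j+1$, set

$$\mathrm{Up}_j=\mathrm{up}(a\vee b)\wedge\mathrm{Succ}\wedge\mathrm{Vert},\qquad \mathrm{Lo}_j=\mathrm{lo}(a\vee b).$$

Their values lie in $\{0\}\cup\{2^{-i}:i\in\mathbb N\}$, as Section 6 requires.

**Lemma 9.** Suppose every play of a strategy $\sigma$ gives $\Xi\wedge\Phi_1$ a value above $v_1$. Then in every play, the last stage describes the machine's computation and satisfies $\mathrm{Goal}$.

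*Proof.* Every play satisfies $\Xi$. We show by induction on $j\le k$ that, in every play, both phases of stage $j$ have length $N_j$ and $z_j>v_j$. This holds for $j=1$.

Assume it for $j$, and write $N=N_j$. By Lemma 8(a), every play passes test $j$ and has $z_{j+1}>v_{j+1}$. So every cell of stage $j+1$ has $x+y=N$. By $\mathrm{Succ}$, every row consists of the $N-1$ cells with $x=1,\dots,N-1$, in order.

Take any play, and any cell of stage $j+1$ that is not in the first row of its phase. Consider a second play with the same inputs up to and including that cell's $\#$. In the second play, let $\mathit{ask}$ be true at the next position and false forever after.

The two plays have the same outputs up to that $\#$. In the second play, the chosen cell is the last challenged cell of its row. Since the second play also passes test $j$, $\mathrm{Vert}$ shows that the cell with the same $x$ in the preceding row and the chosen cell satisfy $R$. Both cells lie in the common prefix. Hence $R$ holds throughout stage $j+1$ of the original play.

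If $j<k$, each phase of that stage therefore has $2^{N-1}$ rows of length $(N-1)(N+1)$. Its length is $N_{j+1}$, which completes the induction step. If $j=k$, the last stage is the machine's computation, and $z_{k+1}>0$ says that $\mathrm{Goal}$ holds. ∎

Conversely, consider the strategy that ignores its input and writes the correct counters and computation, using cells with $x+y=N_j$ in stage $j+1$. Every one of its plays is an honest model of $\Xi$.

Let $\varphi_0$ and $\varphi_1$ be $\Xi\wedge\Phi_1$ with $\mathrm{Goal}=\mathsf{false}$ and with $\mathrm{Goal}=$ "eventually an accepting label", respectively. Lemma 9 and (H) give $\operatorname{opt}(\varphi_0)=v_1$. They also give $\operatorname{opt}(\varphi_1)=v_1$ if the machine rejects, and $\operatorname{opt}(\varphi_1)\ge w_1>v_1$ if it accepts. This proves Theorem B(4). ∎

## References

1. S. Almagor, U. Boker, O. Kupferman. Discounting in LTL. TACAS 2014; arXiv:1406.4249.
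2. S. Almagor, U. Boker, O. Kupferman. Formally reasoning about quality. *J. ACM* 63(3), 2016.
3. S. Nakagawa, I. Hasuo. Near-optimal scheduling for LTL with future discounting. TGC 2015; arXiv:1410.4950.
4. R. Alur, O. Bastani, K. Jothimurugan, M. Perez, F. Somenzi, A. Trivedi. Policy synthesis and reinforcement learning for discounted LTL. CAV 2023; arXiv:2305.17115.
5. M. Mittelmann, A. Murano, L. Perrussel. Discounting in Strategy Logic. IJCAI 2023.
6. S. Schmitz. Complexity hierarchies beyond Elementary. *ACM Trans. Comput. Theory* 8(1), 2016.
7. M. Y. Vardi, P. Wolper. Reasoning about infinite computations. *Inf. Comput.* 115, 1994.
8. A. P. Sistla, E. M. Clarke. The complexity of propositional linear temporal logics. *J. ACM* 32, 1985.
9. A. Pnueli, R. Rosner. On the synthesis of a reactive module. POPL 1989. R. Rosner, *Modular Synthesis of Reactive Systems*, PhD thesis, Weizmann Institute, 1992.
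10. E. Grädel, W. Thomas, T. Wilke (eds.). *Automata, Logics, and Infinite Games*. LNCS 2500, 2002.
11. M. Bojańczyk, T. Colcombet. Boundedness in languages of infinite words. *Log. Methods Comput. Sci.* 13(4:3), 2017.
12. E. Allender, P. Bürgisser, J. Kjeldgaard-Pedersen, P. B. Miltersen. On the complexity of numerical analysis. *SIAM J. Comput.* 38, 2009.
13. O. Kupferman, N. Piterman, M. Y. Vardi. From liveness to promptness. *Formal Methods Syst. Des.* 34, 2009.
14. R. Alur, K. Etessami, S. La Torre, D. Peled. Parametric temporal logic for "model measuring". *ACM Trans. Comput. Log.* 2, 2001.
15. P. C. Fischer, A. R. Meyer, A. L. Rosenberg. Counter machines and counter languages. *Math. Systems Theory* 2, 1968.
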